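# The radion and Kaluza-Klein graviton contributions to the weak mixing angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Randall-Sundrum (RS) model with matter on the visible brane, the radion and the Kaluza-Klein (KK) gravitons correct the weak mixing angle at the same order in the radion vacuum expectation value. We obtain the complete one-loop correction at this order, for arbitrary radion and graviton masses, including the vertex and box diagrams of muon decay. A heavy graviton shifts the effective angle 37 times as much as an unmixed radion of the same mass. Besides a linear divergence, the graviton tower gives a regulator-independent logarithm which is 27 times that of the radion and has the opposite sign. We also find a cutoff-independent relation among three observables, and we compute the graviton contributions to the $Z$ width and to $\epsilon_1,\epsilon_2,\epsilon_3$.

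---

The RS model [1] explains the gap between the Planck and electroweak scales by placing two branes at the fixed points of an $S^1/Z_2$ orbifold. The bulk has curvature scale $k$ and length $L$, and masses on the visible brane are redshifted by $e^{-kL}$. Once $L$ is stabilized [2], the Standard Model (SM) fields on this brane couple to a massive scalar, the radion, and to a tower of massive gravitons [3]. Both couplings are set by $\langle\phi\rangle=\sqrt6\,M_{Pl}e^{-kL}$, where $M_{Pl}$ is the reduced Planck mass.

Kim, Kyae and Park [4] estimated the radion correction to the weak mixing angle and found a strong constraint for $\langle\phi\rangle\lesssim500$ GeV. Csáki, Graesser and Kribs [5] and Gunion, Toharia and Wells [6] computed the radion contributions to $S$ and $T$, including curvature-Higgs mixing [7]. They represented the KK gravitons by operators with unknown coefficients.

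Graviton loops in the vector boson self-energies were studied in Refs. [8]. However, Contino, Pilo, Rattazzi and Strumia [9] showed that the resulting $S,T,U$ depend on the gravitational gauge. For flat extra dimensions they computed one physical combination, the difference of the relative $W$ and $Z$ mass shifts, which was also used in Ref. [10]. The other combinations were estimated by dimensional analysis [9,11]. Predicting the weak mixing angle from $\alpha$, $G_F$ and $M_Z$ requires the full correction to muon decay as well. To our knowledge this has not been computed.

In this paper we compute it and obtain the full gravitational correction to the weak mixing angle. We work at one loop and at first order in $1/\langle\phi\rangle^2$, with massless external fermions. The calculation is short because a transverse-traceless graviton has no three-point coupling to a massless fermion of zero momentum.

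We use Euclidean signature. Brane matter couples only to the induced metric, so we may integrate out the bulk with this metric held fixed. The resulting action is invariant under four-dimensional diffeomorphisms. We fix them by the Landau gauge,

$$
g_{\mu\nu}=e^{2\sigma}(e^{h})_{\mu\nu},\qquad \partial_\mu h_{\mu\nu}=h_{\mu\mu}=0 . \tag{1}
$$

The ghosts do not couple to matter, and at our order only the one- and two-point functions of the metric enter. With the four-dimensional cosmological constant tuned to zero, the former is a constant shift of $\sigma$. The latter is given by two functions of the momentum $\ell$,

$$
\langle\sigma\sigma\rangle=D_0,\qquad
\langle h_{\mu\nu}h_{\rho\sigma}\rangle=4D_2\left[\frac{\theta_{\mu\rho}\theta_{\nu\sigma}+\theta_{\mu\sigma}\theta_{\nu\rho}}2-\frac{\theta_{\mu\nu}\theta_{\rho\sigma}}{d-1}\right], \tag{2}
$$

where $\theta_{\mu\nu}=\delta_{\mu\nu}-\ell_\mu\ell_\nu/\ell^2$. We keep the dimension $d$ general in the spin-2 sector only to allow some checks.

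For small backreaction, the radion enters as $\sigma=\varphi/\langle\phi\rangle$, and each KK graviton couples to $T_{\mu\nu}$ with strength $\sqrt6/\langle\phi\rangle$ [2,3]. Matching the exchange between conserved sources gives

$$
D_0=\frac1{\langle\phi\rangle^2}\frac1{\ell^2+m_\phi^2},\qquad
D_2=\frac6{\langle\phi\rangle^2}\sum_{n\ge1}\frac1{\ell^2+m_n^2}. \tag{3}
$$

Here $m_n=x_n\mu$, $\mu=ke^{-kL}$ and $J_1(x_n)=0$. The massless graviton is negligible. Our formulas in terms of $D_{0,2}$ do not depend on this particular spectrum.

Next consider the couplings. We use the unitary gauge, with physical Higgs field $H$ and vacuum value $v$. The rescaling $\psi\to e^{-3\sigma/2}\psi$ removes $\sigma$ from both the kinetic term and the gauge vertex of a massless fermion. For a vector mass eigenstate of mass $M$, with $\bar g=e^h$, we then have

$$
{\cal L}=\frac14\bar g^{\mu\rho}\bar g^{\nu\sigma}F_{\mu\nu}F_{\rho\sigma}
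+\frac{M^2}2(1+\chi)^2\bar g^{\mu\nu}V_\mu V_\nu
+\bar\psi\gamma_a(e^{-h/2})_{a\mu}(\nabla_\mu-igV_\mu)\psi , \tag{4}
$$

where $1+\chi=e^\sigma(1+H/v)$.

A term $\xi R\,(v+H)^2/2$, with $\xi=1/6$ the conformal value, adds the mixing $6\xi v\ell^2H\sigma$. At fixed physical Higgs mass $m_h$, the non-SM part of the $\chi$ propagator is

$$
D_\chi=D_0\left(1-\frac{6\xi\ell^2}{\ell^2+m_h^2}\right)^2-\frac{36\xi^2m_h^4\,D_0|_{\ell^2=-m_h^2}}{(\ell^2+m_h^2)^2}
=\frac1{\langle\phi\rangle^2}\left[\frac{r^2}{\ell^2+m_\phi^2}+\frac{(1-6\xi)^2-r^2}{\ell^2+m_h^2}\right], \tag{5}
$$

with $r=1-6\xi m_\phi^2/(m_\phi^2-m_h^2)$. This assumes a small mixing angle. We set $\xi=0$ unless stated otherwise; the general case follows from $D_0\to D_\chi$.

The theory needs a cutoff $\Lambda$. We multiply $D_{0,2}$ by a rapidly decreasing function $f(\ell^2/\Lambda^2)\ge0$ with $f(0)=1$. This respects all gauge symmetries, since it amounts to adding higher-derivative terms quadratic in the curvature of $g_{\mu\nu}$ (cf. Ref. [9]). A sharp cutoff is a limiting case. As in Refs. [4,6], we set the coefficients of higher-dimensional matter operators to zero at the cutoff.

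Every diagram we need has one metric line, and there are two cases.

- If the line lies in the loop, cutting it leaves a tree diagram in an external metric. Apart from tadpoles, Eqs. (4) and (5) generate all such diagrams.
- If it does not, it is a tadpole or it carries momentum between two parts of the diagram. Tadpoles only shift $\langle\chi\rangle$. Lorentz invariance forbids mixing of the metric with a transverse vector, and lepton flavor conservation forbids metric exchange in muon decay. In neutrino scattering this exchange vanishes at zero momentum.

We begin with the spin-2 part of the transverse self-energy $\Pi$, defined by the inverse propagator $p^2+M^2+\Pi$. Write $\int_\ell=\int d^d\ell/(2\pi)^d$ and

$$
I=4\int_\ell D_2,\qquad \beta=\frac{d-2}{d-1},\qquad b=\frac{d+1}{2}\,\beta .
$$

The terms of Eq. (4) with two vectors and one or two gravitons are

$$
\left(-\frac12h+\frac14h^2\right)_{\mu\rho}\left(F_{\mu\nu}F_{\rho\nu}+M^2V_\mu V_\rho\right)+\frac14h_{\mu\rho}h_{\nu\sigma}F_{\mu\nu}F_{\rho\sigma}. \tag{6}
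$$

The seagull diagram follows from

$$
\langle(h^2)_{\mu\nu}\rangle=\frac{d-1}{d}\,bI\,\delta_{\mu\nu},\qquad
\langle h_{\mu\rho}h_{\nu\sigma}\rangle F_{\mu\nu}F_{\rho\sigma}=-\frac{bI}{d}\,F_{\mu\nu}F_{\mu\nu}.
$$

For the bubble, take an external vector with momentum $p$ and polarization $\varepsilon\perp p$. Define

$$
E=p^2+M^2,\qquad u=p\cdot\ell=|p|\ell z,\qquad q^2=p^2(1-z^2).
$$

The internal vector $V'$ has momentum $p+\ell$ and couples as $-V'\cdot J$, where

$$
J=(php)\,\varepsilon-(ph\varepsilon)\,p-(\varepsilon\cdot\ell)\,hp+(E+u)\,h\varepsilon . \tag{7}
$$

Since $(p+\ell)\cdot J=M^2(ph\varepsilon)$, the unitary-gauge propagator gives the numerator $J^2+M^2(ph\varepsilon)^2$.

Choose an orthonormal basis with $e_0\parallel\ell$ and $p=p_0e_0+qe_1$. In units of $4D_2$, Eq. (2) gives $\langle h_{11}^2\rangle=\beta$, $\langle h_{12}^2\rangle=1/2$, $\langle h_{11}h_{22}\rangle=-1/(d-1)$ and $\langle(he_1)^2\rangle=b$. For $\varepsilon=e_2$ and for $\varepsilon=(p_0e_1-qe_0)/|p|$, respectively,

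$$
\begin{aligned}
J_\perp&=q^2h_{11}e_2-qh_{12}\,p+(E+u)he_2, & ph\varepsilon&=qh_{12},\\
|p|J_\parallel&=-qp^2h_{11}e_0+(p^2\ell+Ep_0)he_1, & ph\varepsilon&=qz\,h_{11}.
\end{aligned}
$$

The corresponding numerators are

$$
\begin{aligned}
N_\perp&=\tfrac12q^2E+\beta q^4-\tfrac{d+1}{d-1}(E+u)q^2+b(E+u)^2,\\
N_\parallel&=\beta q^2(p^2+M^2z^2)+b\,(p^2\ell^2+2Eu+E^2z^2).
\end{aligned} \tag{8}
$$

With the polarization average $N=[(d-2)N_\perp+N_\parallel]/(d-1)$, we obtain

$$
\Pi(p^2)=bI\left(\frac{d-2}d\,p^2+\frac{d-1}{2d}M^2\right)-4\int_\ell\frac{D_2\,N}{\ell^2+2u+E}. \tag{9}
$$

We may continue to $|p|=iM$ at real $\ell$, because the denominator keeps a positive real part. Then $E=0$, $u=iM\ell z$ and

$$
N=\beta M^4(1-z^2)^2+\frac b{d-1}\Big\{2iM^3\ell z(1-z^2)-M^2\ell^2\big[1+(d-2)z^2\big]\Big\}.
$$

Keeping the part of the integrand even in $z$, we find the pole mass shift

$$
\frac{\delta M^2}{M^2}=\frac{7-d}{2d}\,bI-M^2\int_\ell\frac{D_2\,w_2(z)}{\ell^2+4M^2z^2},\qquad
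w_2=4\beta(1-z^2)^2+\frac{16b}{d-1}z^2\big[2+(d-3)z^2\big]. \tag{10}
$$

For the photon, $M=0$ and the angular average of $N$ is $2bp^2\ell^2/d$ at small $p$. The electromagnetic Ward identity cancels the vertex against the external legs, so

$$
\frac{\delta\alpha}\alpha=-\Pi'(0)=\frac{4-d}d\,bI . \tag{11}
$$

Now let $G_V\propto g^2/M^2$ be the strength of the four-fermion interaction mediated by $V$ at zero momentum, so that $G_W=G_F$. The $h^2$ term in the vierbein multiplies the fermion kinetic term and the gauge vertex equally, and is absorbed by normalizing $\psi$. The spin connection first contributes through $h_{\alpha[\mu}\partial_\nu h_{\rho]\alpha}$, whose self-contraction vanishes.

The vertex $h_{a\mu}\bar\psi\gamma_a\partial_\mu\psi$ vanishes whenever one fermion has zero momentum, because $h_{a\mu}\ell_\mu=0$. Hence no diagram with an internal fermion line survives. The fermions act as a constant current $j$, with interaction $-j\cdot(1-h/2)V$.

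Write $V=j/M^2+V'$. The mass term gives $-V'hj$ and the contact vertex gives $+\frac12V'hj$, so the source of $V'$ is $\frac12hj$. This source is transverse. Integrating out $V'$ and $h$ therefore sums the self-energy, vertex and box diagrams:

$$
{\cal L}_{\rm eff}=-\frac{j^2}{2M^2}+\frac{j\langle h^2\rangle j}{4M^2}-\frac{j^2}8\,\frac{(d-1)b}d\int_\ell\frac{4D_2}{\ell^2+M^2}.
$$

It follows that

$$
\frac{\delta G_V}{G_V}=-\frac{d-1}{2d}\,bI+\frac{(d-1)b}d\,M^2\int_\ell\frac{D_2}{\ell^2+M^2}. \tag{12}
$$

The quantity $I$ diverges as $\Lambda^3$. It cancels in $G_FM_Z^2/\alpha$ for every $d$, since $(7-d)-(d-1)-2(4-d)=0$. This checks Eqs. (10)–(12) against one another.

The spin-0 sector, in $d=4$, contributes only through

$$
\Pi(p^2)=M^2\langle2\chi+\chi^2\rangle-4M^2\int_\ell D_0\,\frac{M^2+\ell^2(1-z^2)/3}{\ell^2+2u+E}. \tag{13}
$$

It gives $\delta M^2=\Pi(-M^2)$ and $\delta G_V/G_V=-\Pi(0)/M^2$, which we evaluate as before. Adding the two sectors in $d=4$, we arrive at

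$$
\delta\alpha=0,\qquad \frac{\delta M_V^2}{M_V^2}=C-A_V,\qquad \frac{\delta G_V}{G_V}=-C+B_V . \tag{14}
$$

The constant $C=\frac58I+\langle2\chi+\chi^2\rangle-\int_\ell D_0$ is the same for $W$ and $Z$, while

$$
A_V=M_V^2\int_\ell\frac{w_0D_0+w_2D_2}{\ell^2+4M_V^2z^2},\qquad
B_V=M_V^2\int_\ell\frac{3D_0+\frac54D_2}{\ell^2+M_V^2}, \tag{15}
$$

$$
w_0=4-\frac{16}3z^2(1-z^2),\qquad w_2=\frac89\,(3+14z^2+13z^4).
$$

We denote the angular average, with measure $\frac2\pi\sqrt{1-z^2}\,dz$, by a bar. The averages of $z^2,z^4,z^6$ are $\frac14,\frac18,\frac5{64}$, so $\bar w_0=10/3$ and $\bar w_2=65/9$.

We can now determine the weak mixing angle. Let $s^2_{\rm eff}$ be defined by the ratio of the left- and right-handed $Z$ couplings of the electron. Let $s_W^2=1-M_W^2/M_Z^2$, and let $\rho$ be the low-energy ratio of neutral to charged current strengths. We write $s,c$ for the lowest-order sine and cosine.

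Equation (4) is diagonal in the mass eigenstates for any metric, so no $\gamma$-$Z$ mixing is induced. Gravity conserves parity, so the two chiral $Z$ couplings are multiplied by the same factor. Thus gravity leaves $s^2_{\rm eff}$ equal to its Lagrangian value, which obeys $s^2c^2=\pi\alpha/(\sqrt2G_FM_Z^2)$ in terms of the uncorrected parameters. At fixed measured $\alpha,G_F,M_Z$, Eq. (14) gives the deviations from the SM:

$$
\boxed{\;\delta s^2_{\rm eff}=-\frac{s^2c^2}{c^2-s^2}(A_Z-B_W),\quad
\delta s_W^2=\delta s^2_{\rm eff}-c^2(A_Z-A_W),\quad
\delta\rho=B_Z-B_W.\;} \tag{16}
$$

*Equations (15) and (16) are the complete one-loop result, with no expansion in the masses.* For a sharp cutoff, the radial integral for a mode of mass $m$ is

$$
K(m^2,a)=\int_0^{\Lambda^2}\frac{x\,dx}{(x+m^2)(x+a)}=\frac{m^2\ln(1+\Lambda^2/m^2)-a\ln(1+\Lambda^2/a)}{m^2-a}, \tag{17}
$$

times $1/16\pi^2$. Here $a=4M_V^2z^2$ in $A_V$ and $a=M_V^2$ in $B_V$.

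Parts of this result can be compared with earlier work. The radion term of $B_V$ is $3M_V^2K(m_\phi^2,M_V^2)/16\pi^2\langle\phi\rangle^2$. Ref. [4] has the same function with 9 in place of 3. Our coefficient agrees with Ref. [6]: for the scalar sector, where $\alpha T=B_Z-B_W$ and $\alpha S=4s^2c^2(B_Z-A_Z)$, Eqs. (5) and (15) reproduce its logarithms

$$
T\simeq\frac{3(1-6\xi)^2v^2}{16\pi c^2\langle\phi\rangle^2}\ln\Lambda^2,\qquad
S\simeq-\frac{(1-6\xi)^2v^2}{12\pi\langle\phi\rangle^2}\ln\Lambda^2 .
$$

The combination computed in Ref. [9] is $A_Z-A_W$. In $d=4-2\omega$, Eq. (10) gives

$$
\bar w_2=\frac{4(d-2)(d+1)(d+9)}{d(d-1)(d+2)}=\frac{65}9\left(1-\frac{7\omega}{130}+\dots\right).
$$

In dimensional regularization with scale $Q$, a heavy graviton with coupling $1/M_{Pl}$ therefore contributes

$$
A_Z-A_W=\frac{s^2M_Z^2}{16\pi^2M_{Pl}^2}\left[\frac{65}9\left(\frac1\omega+\ln\frac{Q^2}{m^2}\right)+\frac{41}6\right]. \tag{18}
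$$

For $\delta$ extra dimensions, Ref. [9] finds the coefficients $(40+25\delta)/(6+3\delta)$ and $(424+546\delta+137\delta^2)/[18(2+\delta)^2]$. At $\delta=1$ these are exactly $65/9$ and $41/6$.

The signs in Eq. (16) do not depend on the spectrum. Both $w_J$ are positive, so Jensen's inequality with weight $w_J$ gives

$$
\overline{\left(\frac{w_J}{\ell^2+4M^2z^2}\right)}\ge\frac{\bar w_J}{\ell^2+\lambda_JM^2},\qquad
\lambda_J=\frac{4\,\overline{z^2w_J}}{\bar w_J},\qquad \lambda_0=\frac9{10},\quad\lambda_2=\frac{45}{26}.
$$

Both $\bar w_0$ and $\bar w_0/\lambda_0$ exceed 3, and both $\bar w_2$ and $\bar w_2/\lambda_2$ exceed $5/4$. Hence $A_V>B_V$ whenever $D_{0,2}\ge0$. Moreover, $A_V$ and $B_V$ increase with $M_V$. Therefore, *for $\xi=0$ and for any masses and cutoff*, the loop contributions satisfy

$$
\delta s_W^2<\delta s^2_{\rm eff}<0<\delta\rho . \tag{19}
$$

In particular they raise $M_W$, and the radion and the gravitons cannot cancel each other.

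Let us now sum the RS tower for $m_\phi,m_1\gg M_Z$. From Eq. (17),

$$
0\le K(m^2,0)-K(m^2,a)\le\frac{a\ln(m^2/a)}{m^2-a}.
$$

The right-hand side is independent of $\Lambda$ and summable over the tower. We may therefore set $a=0$, with an error of order $(M_Z^2/m^2)\ln(m^2/M_Z^2)$ for $m=m_\phi,m_1$. The product formula for the modified Bessel function $I_1$ then does the sum. We define

$$
L_\phi=\ln\left(1+\frac{\Lambda^2}{m_\phi^2}\right),\qquad
L_G=\sum_n\ln\left(1+\frac{\Lambda^2}{m_n^2}\right)=\ln\frac{2I_1(\Lambda/\mu)}{\Lambda/\mu}, \tag{20}
$$

and obtain

$$
\begin{aligned}
\delta s^2_{\rm eff}&=-\frac{s^2c^2}{c^2-s^2}\,\frac{M_Z^2}{16\pi^2\langle\phi\rangle^2}\left[\frac{1+9s^2}3L_\phi+\frac{215+45s^2}6L_G\right],\\
\delta s_W^2&=-\frac{s^2c^2}{c^2-s^2}\,\frac{M_W^2}{16\pi^2\langle\phi\rangle^2}\left[\frac{11}3L_\phi+\frac{475}6L_G\right],\\
\delta\rho&=\frac{s^2M_Z^2}{16\pi^2\langle\phi\rangle^2}\left[3L_\phi+\frac{15}2L_G\right].
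\end{aligned} \tag{21}
$$

For $s^2=0.2315$ the first bracket is $1.03\,L_\phi+37.6\,L_G$. Even for $\Lambda=m_1$ one has $L_G\approx1.5$, so the gravitons dominate.

To see what is independent of the regulator, we use

$$
\sum_n\frac1{\ell^2+m_n^2}=\frac{I_2(\ell/\mu)}{2\mu\ell\,I_1(\ell/\mu)}=\frac1{2\mu\ell}-\frac3{4\ell^2}+O\!\left(\frac{\mu}{\ell^3}\right).
$$

Integrating over $\ell^2$ with a general $f$ gives

$$
L_G=\frac\Lambda\mu\int_0^\infty f(t^2)\,dt-\frac34\ln\frac{\Lambda^2}{\mu^2}+O(1). \tag{22}
$$

The linear term depends on $f$, but the logarithm does not. Restoring $\xi$, the coefficient of $\ln\Lambda^2$ in the first bracket of Eq. (21) is

$$
\frac{1+9s^2}3(1-6\xi)^2-\frac{215+45s^2}8\simeq1.03\,(1-6\xi)^2-28.2 . \tag{23}
$$

Only the first term appears in Refs. [5,6]. Above the KK scale the second must be included, and for $\xi=0$ it reverses the sign of the logarithm. The same happens for $\delta\rho$, where $3(1-6\xi)^2$ becomes $3(1-6\xi)^2-45/8$.

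One combination is free of the cutoff altogether. Equation (16) implies

$$
\Sigma\equiv2\,\delta s^2_{\rm eff}-\frac{\delta s_W^2}{c^2}-c^2\delta\rho=c^2(A_Z-B_Z)-(A_W-B_W). \tag{24}
$$

Since $M_W^2=c^2M_Z^2$, the $1/\ell^2$ terms of the kernels cancel. The integral then converges, because $D_2\sim1/\ell$. The combination $\Sigma$ is also unaffected by the two dimension-six operators which generate $S$ and $T$.

For a weakly warped dimension [12], take $\mu\ll M_W$ at fixed $M_5^3=\mu\langle\phi\rangle^2/6$. The radion decouples and $D_2=1/(2M_5^3\ell)$. Using $\int_0^\Lambda\ell^2d\ell/(\ell^2+a)\to\Lambda-\pi\sqrt a/2$ and $\pi\,\overline{|z|w_2}=96/7$, we find the finite prediction

$$
\Sigma=-\left(\frac{96}7-\frac{5\pi}8\right)\frac{M_W^2(M_Z-M_W)}{16\pi^2M_5^3}. \tag{25}
$$

For a numerical illustration of Eq. (21), take $k/M_{Pl}=0.1$ and a sharp cutoff $\Lambda=\langle\phi\rangle/2$. Then $L_G=8.2$, and the gravitational loop parameter is $I\approx\Lambda^3/12\pi^2M_5^3\approx0.16$. For $\langle\phi\rangle=5$ TeV and $m_\phi=500$ GeV, the radion gives $\delta s^2_{\rm eff}\approx-2\times10^{-6}$ and the gravitons give $-2\times10^{-4}$. The tolerance $4.8\times10^{-4}$ used in Ref. [4] now requires $\langle\phi\rangle\gtrsim3$ TeV.

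Direct searches for KK gravitons [13] are stronger than this bound. However, at $\langle\phi\rangle=30$ TeV, where $m_1=4.7$ TeV, the shift is still $-6\times10^{-6}$. This is the precision projected for a future $e^+e^-$ collider (see Ref. [14]). Unlike Eqs. (23) and (25), these numbers are estimates, since they depend on the regulator and on the operators present at the cutoff.

The same method gives the remaining $Z$-pole observable, the leptonic width. Its scalar part is purely oblique and known [5,6], so we consider the gravitons, at leading order in $M_Z^2/m_1^2$. We expand in the external momenta and keep the terms proportional to

$$
X=\int_\ell\frac{D_2}{\ell^2}=\frac{6L_G}{16\pi^2\langle\phi\rangle^2}.
$$

In $d=4$, Eq. (8) gives

$$
N=\tfrac59p^2\ell^2(1+2z^2)+\tfrac{10}9u(3E-q^2)+\tfrac23q^4+\tfrac19q^2E(2z^2-7)+\tfrac59E^2(2+z^2).
$$

Expanding the denominator in Eq. (9), we find

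$$
\Pi=\tfrac58IM^2-X\left(\tfrac{65}9p^4-\tfrac{110}9p^2E+5E^2\right),\qquad \Pi'=\tfrac{20}9M^2X . \tag{26}
$$

For the vertex, let the fermion momenta be $p_1$ and $p_2=p_1+p$, with $p_i^2=E=0$. Write $\hat a=\gamma\cdot a$, so that the tree vertex is $\hat\varepsilon$. The fermion self-energy bubbles, and the diagrams joining the contact vertex to one fermion leg, depend on a single null momentum and vanish on shell. The other diagrams give the integrand

$$
-\frac12\widehat{hV'}+\frac12\left[\widehat{hp_2}\frac1{\hat p_2+\hat\ell}\hat V'+\hat V'\frac1{\hat p_1-\hat\ell}\widehat{hp_1}\right]
+\frac14\widehat{hp_2}\frac1{\hat p_2+\hat\ell}\,\hat\varepsilon\,\frac1{\hat p_1+\hat\ell}\widehat{hp_1}. \tag{27}
$$

The terms with $V'$ cancel for $V'\propto p+\ell$, as gauge invariance requires. We may thus put $V'=J/(\ell^2+2u)$. Here $J=hn+(php)\varepsilon-(ph\varepsilon)p$, with $n=u\varepsilon-(\varepsilon\cdot\ell)p$.

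Let $T$ and $L$ denote components transverse and parallel to $\ell$, and let $[a,a',a'']$ be the antisymmetrized product of $\hat a,\hat a',\hat a''$. In units of $4D_2$, Eq. (2) gives

$$
\begin{aligned}
\langle hJ\rangle&=\tfrac53n+\tfrac56\big[(p_T\cdot\varepsilon_T)p_T-p_T^2\varepsilon_T\big],\\
\langle\widehat{ha}\,\hat\ell\,\widehat{ha'}\rangle&=-\tfrac53(a_T\cdot a'_T)\hat\ell+\tfrac56[\ell,a,a'],\\
\langle\widehat{ha}\,\hat\varepsilon_T\widehat{ha'}\rangle&=\Big\{-\tfrac23(a\cdot a')\hat\varepsilon+\tfrac16\big[(a\cdot\varepsilon)\hat a'+(a'\cdot\varepsilon)\hat a\big]-\tfrac56[a,\varepsilon,a']\Big\}_T .
\end{aligned}
$$

In the last line all three vectors are projected. Between the spinors, $[p_2,\varepsilon,p_1]=(p_1\cdot p_2)\hat\varepsilon=-\frac12p^2\hat\varepsilon$. We now average the three terms of Eq. (27) over the direction of $\ell$.

- The first gives $-\frac12\left(-\frac56-\frac5{12}\right)=\frac58$, in units of $4Xp^2\hat\varepsilon$.
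- The second is $\frac1{2\ell^4}\left\{-\frac53(n\cdot p)\hat\ell+\frac56[\ell,p_1+p_2,n]\right\}$. It gives $\frac12\left(\frac5{12}+\frac5{12}\right)=\frac5{12}$ in the same units.
- The third is $\langle\widehat{hp_2}(\hat\varepsilon_L-\hat\varepsilon_T)\widehat{hp_1}\rangle/4\ell^2$. In units of $(p_1\cdot p_2)\hat\varepsilon$, the $L$ part is $-\frac{25}{72}-\frac{15}{72}$ and the $T$ part is $-\frac{26}{72}+\frac1{72}-\frac{15}{72}$. They cancel.

The vertex is therefore multiplied by $1-\frac{25}6M_Z^2X$. Together with Eq. (26), the squared on-shell coupling is multiplied by $1-\frac{95}9M_Z^2X$.

The parameters $\epsilon_i$ [15] follow from

$$
\delta\epsilon_1=-\tfrac{95}9M_Z^2X+A_Z-B_W,\qquad
\delta\epsilon_3=c^2\delta\epsilon_1+\frac{c^2-s^2}{s^2}\,\delta s^2_{\rm eff},
$$

and from the identity $\delta\epsilon_1-\delta\epsilon_2-(s^2/c^2)\delta\epsilon_3=A_Z-A_W$ of Ref. [9]. We obtain

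$$
\delta\epsilon_1=-\left(\frac{10}3+\frac54c^2\right)M_Z^2X,\qquad
\delta\epsilon_2=-\frac{55}{12}M_W^2X,\qquad
\delta\epsilon_3=-\frac{95}9M_W^2X . \tag{28}
$$

The ratios of these shifts do not depend on $f$ or on the graviton spectrum. Note that $\delta\epsilon_2\neq0$, and that $\delta\epsilon_1$ and $\delta\rho$ have opposite signs. A fit with $S$ and $T$ alone therefore cannot describe the graviton contribution.

In conclusion, Eqs. (15) and (16) give the complete one-loop gravitational correction to the weak mixing angle for matter on the visible brane. Without large curvature-Higgs mixing, the radion is a small part of it. The KK gravitons dominate, lower the angle for any spectrum, and reverse the sign of its logarithmic cutoff dependence.
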